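\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\PM}{PM}
\newcommand{\Ci}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\arc}[2]{\mathopen{]}#1,#2\mathclose{[}}

\begin{document}

\title{Exact Hausdorff gauges for degree-$d$-invariant laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A primitive major of degree $d$ with core entropy $h$ determines a set of leaves in the torus and a set of biaccessible angles in the circle. Both have Hausdorff dimension $\delta=h/\log d$. For every major with $h>0$ we find a gauge for each set whose Hausdorff measure is positive and $\sigma$-finite. For the leaves it is always $t^\delta$. For the angles it lies between $t^\delta$ and $t^\delta(\log\log\log\frac1t)^{1-\delta}$, and both extremes occur in every degree. For almost every major it is $t^\delta(\log^*\frac1t)^{1-\delta}$, where $\log^*$ is the inverse of the tower function.
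\end{abstract}

\maketitle

\section{Introduction}

Core entropy is the growth rate of a combinatorial algorithm, and it also measures the size of a lamination. Theorem 16.2 of \cite{TBG} makes this precise for a quadratic polynomial with rational angle $\theta$. If $\rho(A_\theta)$ is the eigenvalue produced by Thurston's algorithm, then the lamination and the set of biaccessible angles both have dimension $\log\rho(A_\theta)/\log 2$.

Our aim is to pass from dimension to measure, for all degrees and for all primitive majors of positive entropy, rational or not. At this finer level the two sets behave differently. Write $\delta$ for their common dimension. The lamination always has positive, $\sigma$-finite $\delta$-dimensional Hausdorff measure. The set of biaccessible angles is its projection to the circle, and for almost every major this projection has $\delta$-dimensional measure zero. The loss is repaired by multiplying the gauge $t^\delta$ by $(\log^*\frac1t)^{1-\delta}$. Every major admits some such correction, and the largest one ever needed is $(\log\log\log\frac1t)^{1-\delta}$. The full statement is Theorem \ref{main}.

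The loss comes from recurrence. When a critical value returns close to itself many times, there are families of leaves that are crowded together at one end and spread out at the other. They have the expected size in the torus, but their crowded ends can be covered cheaply in the circle.

\section{Related work on entropy and dimension}

Gao \cite{Ga1} justified Thurston's algorithm for postcritically finite polynomials of every degree. Tiozzo \cite{Ti} and Dudko and Schleicher \cite{DS} extended quadratic core entropy continuously to all angles, and Gao and Tiozzo \cite{GT} did so for all primitive majors. The dimension of the biaccessible angles was estimated in \cite{MS,BS}. The formula relating it to entropy was proved for all quadratic polynomials with connected Julia set by Jung, in the appendix of \cite{DS}. Recently Gao \cite[Theorem 1.2]{Ga2} proved it for all laminational equivalence relations of every degree. These results concern dimension only.

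The closest result on measure that we know is due to Jung \cite[Section 3]{Ju}. For a postcritically finite quadratic polynomial of positive entropy, he showed that the external angles of the Hubbard tree have positive finite Hausdorff measure, and that the leading eigenvalue belongs to a single irreducible block. Proposition \ref{unicritical} follows his idea of comparing the entropy with $(\log 2)/p$, where $p$ is a period of renormalization.

Several of our tools have precedents. The graph of chords is a version of the graphs of \cite{Ti,GT}, and we use it as Hofbauer \cite{Ho} uses his Markov diagram. Tiozzo has described in lectures a transverse measure on quadratic laminations that is scaled by $e^h$. Covering first by intervals of high density, and then covering the remainder at a much smaller scale, is the method of Taylor and Wendel \cite{TW}. Appendix \ref{app:words} is a standard argument on periods of words, as in \cite{GO}.

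\section{Definitions and first properties}

Let $\Ci=\mathbb R/\mathbb Z$ and $\tau(x)=dx$, and give $\T=\Ci\times\Ci$ the maximum metric. The open arc running counterclockwise from $a$ to $b$ is $\arc ab$. A string $W$ of $n$ base-$d$ digits determines a half-open \emph{$d$-adic interval} $[W]$ of \emph{generation} $n$.

A \emph{primitive major} $m\in\PM(d)$ is a family of finite sets $\Theta_1,\dots,\Theta_s\subset\Ci$ with disjoint convex hulls. Each has at least two points and a single image under $\tau$, and $\sum(\#\Theta_j-1)=d-1$. The points of the $\Theta_j$ are the \emph{vertices}, and their images are the \emph{critical values}. The major is \emph{unicritical} if $s=1$. Put
\begin{align*}
P_n&=\{z:\tau^jz\text{ is a vertex for some }0\le j<n\},\\
Q_n&=\{\tau^jv: v\text{ a critical value},\ 0\le j<n\}.
\end{align*}
Let $Q=\bigcup Q_n$ and $G=\bigcup_j\tau^{-j}Q$. The set $G$ is countable and dense. Constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $m$ and on choices made once for $m$.

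\subsection{Cylinders}
The vertices cut $\Ci$ into half-open arcs $[\alpha,\alpha')$. Group these arcs according to the complementary region of $m$ in the disk that they border. This gives sets $J_1,\dots,J_d$ of length $1/d$ (see \cite[Section 4]{TBG}). They are \emph{unlinked}: no two points of one separate two points of another. The two ends of a complementary arc of $J_i$ lie in a common $\Theta_j$. Hence $\tau|_{J_i}$ extends to a continuous monotone map $\pi_i:\Ci\to\Ci$ of degree one that sends each complementary arc to a critical value. Also $\tau|_{J_i}$ has an inverse $g_i:\Ci\to J_i$, which preserves cyclic order.

For a word $w=w_1\dots w_n$ in the letters $1,\dots,d$, put
\[
\pi_w=\pi_{w_n}\circ\dots\circ\pi_{w_1},\qquad g_w=g_{w_1}\circ\dots\circ g_{w_n},\qquad J_w=g_w(\Ci).
\]
The \emph{cylinder} $J_w$, of \emph{level} $|w|=n$, consists of the angles whose itinerary begins with $w$. We write $w|j$ for the prefix of length $j$. The following facts will be used throughout.

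\begin{itemize}
\item[i.] The cylinders of level $n$ partition $\Ci$, have length $d^{-n}$, and are unlinked. So each complementary arc of one of them is a union of others.
\item[ii.] The map $\pi_w$ equals $\tau^n$ on $J_w$. This accounts for its whole degree, so it is constant on each complementary arc.
\item[iii.] The components of the cylinders of level $n\ge1$ are the arcs into which $P_n$ cuts $\Ci$. Thus $J_w$ has $k(w)=\#(P_n\cap J_w)$ components, and $g_w$ is affine of slope $d^{-n}$ on each of $k(w)$ arcs with ends in $Q$. Put $k(\emptyset)=1$.
\item[iv.] By ii, a complementary arc of $J_w$ has length at least $d^{-n}$. So the \emph{pieces} into which $P_n$ cuts a $d$-adic interval of generation $n$ lie in distinct cylinders of level $n$.
\end{itemize}

\begin{lemma}\label{arcs}
Let $\WW$ be a set of words closed under taking prefixes, and let $\WW_n$ be its words of length $n$. For $n\ge1$,
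\[
\sum_{w\in\WW_n}k(w)\le 2d\sum_{j<n}\#\WW_j .
\]
In particular $k(w)\le 2d|w|$ for every nonempty word $w$.
\end{lemma}

\begin{proof}
A point of $P_n\cap J_w$ has the form $g_{w|j}(\alpha)$ with $j<n$ and $\alpha$ a vertex. There are fewer than $2d$ vertices.
\end{proof}

\begin{lemma}\label{twoarcs}
Let $I,I'$ be disjoint arcs, and consider the cylinders of level $n$ that meet both. Their intersections with $I$ span pairwise disjoint subarcs of $I$, and there are at most $2+d^n(|I|+|I'|)$ of them.
\end{lemma}

\begin{proof}
If a point of $J_{w'}$ lay in $I$ between two points of $J_w$, those two points would separate it from $J_{w'}\cap I'$. This proves the first claim. Now choose in each cylinder a point of $I$ and a point of $I'$, and join them by a segment. The segments are disjoint. Every cylinder except the two outermost lies between the two outermost segments, hence in $I\cup I'$, and it has length $d^{-n}$.
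\end{proof}

\subsection{Leaves}
The two sets to be measured are
\begin{align*}
N_m&=\{(x,y)\in\T: x\ne y,\ x\text{ and }y\text{ have the same itinerary}\},\\
B_m&=\{x\in\Ci:(x,y)\in N_m\text{ for some }y\}.
\end{align*}
For an infinite word $\mathbf w$ let $X(\mathbf w)=\bigcap_n\overline{J_{\mathbf w|n}}$. By Lemma \ref{arcs}, $X(\mathbf w)^2$ has dimension zero. Call $\mathbf w$ \emph{exceptional} if $X(\mathbf w)$ meets $G$ or has more than two points. An angle lies in at most two sets $X(\mathbf w)$, and the convex hulls of these sets have disjoint interiors. So only countably many words are exceptional.

A \emph{leaf} will mean an ordered pair $(x,y)$ with $x\neq y$ and $\{x,y\}=X(\mathbf w)$ for a non-exceptional $\mathbf w$. The set $\LL$ of leaves is contained in $N_m$, and $N_m\setminus\LL$ has dimension zero. Leaves do not cross. We have $\tau X(i\mathbf w)=X(\mathbf w)$, and $\tau$ is injective on $\overline{J_i}\setminus G$. Hence $g_w$, acting on both coordinates, maps $\LL$ bijectively onto $\LL\cap J_w^2$.

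\section{Thurston's algorithm for an arbitrary major}

In this section we regard the algorithm as an operator and relate its paths to leaves.

\subsection{The graph of chords}
A \emph{chord} is an ordered pair $c=(a,b)$ of distinct points of $G$. Its reverse is $\bar c=(b,a)$. Form a directed graph on the chords, with an edge labelled $i$ from $c$ to $\pi_ic=(\pi_ia,\pi_ib)$ whenever this pair is a chord. Reversal is an automorphism of the graph. By ii, a word $w$ labels a \emph{path} from $c$ exactly when $J_w$ meets both $\arc ab$ and $\arc ba$.

Let $A$ be the operator on $\ell^1(\text{chords})$ that sends a chord to the sum of its successors. If $a$ and $b$ are separated, in order, by sets $\Theta_j$ with critical values $v_1,\dots,v_r$, then
\begin{equation}\label{rule}
A(a,b)=(\tau a,v_1)+(v_1,v_2)+\dots+(v_r,\tau b),
\end{equation}
with degenerate pairs omitted. For $r=0$ the right side is $(\tau a,\tau b)$. This is Thurston's rule. The norm $\|A^n\|$ is the largest number of paths of length $n$ from one chord. Put
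\[
\lambda=\lim_{n\to\infty}\|A^n\|^{1/n}\in[1,d],\qquad \delta=\frac{\log\lambda}{\log d}.
\]
We call $\log\lambda$ the \emph{core entropy} of $m$.

\begin{lemma}\label{finiterank}
If $|w|=n$ and $x\notin J_w$, then $\pi_wx\in Q_n$. Hence at most two paths of length $n$ from a given chord end outside $Q_n^2$.
\end{lemma}

\begin{proof}
At the first letter where the itinerary of $x$ differs from $w$, the point is sent to a critical value. After that, use $\pi_iQ_j\subset Q_{j+1}$.
\end{proof}

\subsection{Maximal components}
For a set $C$ of chords, let $A_C$ be the operator of the subgraph on $C$. By Lemma \ref{finiterank}, $A_C^n$ is the sum of an operator of finite rank and one of norm at most $2$. So the essential spectral radius of $A_C$ is at most $1$. Call a strongly connected component $C$ \emph{maximal} if $A_C$ has spectral radius $\lambda$. Choose a \emph{base chord} $e_C$ in each maximal component.

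\begin{proposition}\label{components}
Suppose $\lambda>1$. There is at least one maximal component, there are finitely many, and they lie in $Q^2$. Moreover:
\begin{enumerate}
\item each maximal $C$ carries a bounded function $f>0$ with $A_C^*f=\lambda f$;
\item for some $\rho\in(1,\lambda)$, there are $O(\rho^n)$ paths of length $n$ from any chord that avoid all base chords;
\item $\|A_C^n\|\lesssim\lambda^n$ for each maximal $C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $n_0$ with $2^{1/n_0}<\lambda$. Finitely many components meet $Q_{n_0}^2$, and they lie in $Q^2$. Let $R$ be the set of all other chords. By Lemma \ref{finiterank}, $A_R$ has spectral radius at most $2^{1/n_0}$. A path never returns to a component that it has left. So it splits into a bounded number of stretches, each inside $R$ or inside one of these components. One of the components must therefore be maximal, and no component in $R$ is.

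Let $C$ be maximal and $e=e_C$. Proposition \ref{KR} gives a nonzero bounded $f\ge0$ with $A_C^*f=\lambda f$, and $f>0$ by strong connectivity.

Suppose that $A_{C\setminus\{e\}}$ had spectral radius $\lambda$. Proposition \ref{KR} would give a nonzero $\xi\ge0$ in $\ell^1(C)$ with $\xi(e)=0$ and $A_C\xi\ge\lambda\xi$. Pairing with $f$ forces equality. The support of $\xi$ is then closed under successors in $C$, so it contains $e$, a contradiction. Splitting paths into stretches now gives (2).

By (1), at most $\lambda^jf(c)/f(e)$ paths of length $j$ in $C$ lead from $c$ to $e$. Splitting a path at its last visit to $e$ and using (2) gives (3).
\end{proof}

For rational $m$ the set $Q$ is finite, so a value $\lambda>1$ is the leading eigenvalue of Thurston's matrix. For general $m$, the graph of \cite{GT} applies \eqref{rule} to pairs of indices of postcritical angles and retains degenerate pairs. A degenerate pair has a single successor, so this does not change the growth rate. Our proofs use only the definition of $\lambda$ given above.

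\subsection{Relating paths to leaves}
For a chord $c=(a,b)$, let $E(c)$ be the set of leaves $(x,y)$ with $x\in\arc ab$ and $y\in\arc ba$. The map $\pi_w$ is monotone of degree one, it preserves $G$, and leaves have no end in $G$. So for $\ell\in\LL$,
\begin{equation}\label{pullback}
g_w\ell\in E(c)\iff w\text{ is a path from $c$ and }\ell\in E(\pi_wc).
\end{equation}
In particular the itinerary of a leaf of $E(c)$ is an infinite path from $c$. Conversely, if $\mathbf w$ is an infinite path from $c$, then $X(\mathbf w)$ meets both closed arcs between $a$ and $b$. Unless $\mathbf w$ is exceptional, it is thus the itinerary of exactly one leaf of $E(c)$.

The tail of this path depends only on the leaf. Indeed, suppose $\ell\in E(a,b)\cap E(a',b')$ has itinerary $\mathbf w$. One of the closed arcs between $a$ and $a'$ misses $X(\mathbf w)$, so it misses $J_{\mathbf w|n}$ for large $n$. Then $\pi_{\mathbf w|n}a=\pi_{\mathbf w|n}a'$, and likewise for $b$ and $b'$.

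Let $C$ be a maximal component. For $c\in C$, let $E_C(c)$ consist of the leaves of $E(c)$ whose path from $c$ stays in $C$. Let $Y_C$ consist of all leaves whose tail lies in $C$ or in its reverse $\bar C$. The set $Y_C$ is invariant under $(x,y)\mapsto(y,x)$, and $\ell\in Y_C$ if and only if $g_w\ell\in Y_C$. A path from $C$ to $\bar C$ reverses to one from $\bar C$ to $C$, which forces $C=\bar C$. Hence
\begin{equation}\label{type}
Y_C\cap E(c)=E_C(c)\qquad\text{for }c\in C.
\end{equation}

\section{Gauges}

A \emph{gauge} is a continuous nondecreasing function $\varphi(t)>0$, defined for small $t>0$ and tending to $0$ with $t$. Its Hausdorff measure is $\HH^\varphi$, or $\HH^\delta$ when $\varphi(t)=t^\delta$. We say that $\varphi$ is \emph{exact} for a set $X$ if $\HH^\varphi(X)>0$ and $\HH^\varphi$ is $\sigma$-finite on $X$. We write $\log^*x$ for the number of times that $\log$ must be applied to $x$ to reach a number at most $1$.

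A major is \emph{non-recurrent} if no vertex $\alpha$ is a limit of points $\tau^j\alpha\ne\alpha$. Rational majors are non-recurrent. A statement holds for \emph{almost every} major if, for each $s$, it holds whenever the $s$-tuple of critical values avoids a certain Lebesgue null subset of $\Ci^s$.

\begin{theorem}\label{main}
Let $d\ge2$, and let $m\in\PM(d)$ have positive core entropy.
\begin{enumerate}
\item The gauge $t^\delta$ is exact for $N_m$. If $m$ is unicritical, then moreover $\sup_c\HH^\delta(E(c))<\infty$.
\item The set $B_m$ has an exact gauge $\varphi$ with
\[
t^\delta\lesssim\varphi(t)\lesssim t^\delta\bigl(\log\log\log\tfrac1t\bigr)^{1-\delta}.
\]
\item If $m$ is non-recurrent, then $t^\delta$ is exact for $B_m$.
\end{enumerate}
Furthermore, in every degree $d\ge2$:
\begin{enumerate}
\setcounter{enumi}{3}
\item For almost every major, $0<\delta<1$ and $t^\delta(\log^*\frac1t)^{1-\delta}$ is exact for $B_m$. In particular $\HH^\delta(B_m)=0$.
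\item For some unicritical major, $0<\delta<1$ and $t^\delta(\log\log\log\frac1t)^{1-\delta}$ is exact for $B_m$.
\end{enumerate}
\end{theorem}

Part (1) is proved in Section \ref{sec:leaves}, parts (2) and (3) in Section \ref{sec:angles}, and parts (4) and (5) in Section \ref{sec:typical}. Theorem \ref{formula} gives a formula for $\varphi$. When the entropy is zero, both sets have dimension zero by Lemma \ref{cover}, and we do not look for a gauge.

\subsection{Relating the theorem to polynomials}
Let $\theta$ be a rational angle of positive entropy and let $m=\{\{\frac\theta2,\frac{\theta+1}2\}\}$. By \cite[Proposition 16.6]{TBG}, the sets $L_\theta$, $\mathrm B_\theta$, $\mathit{NE}_1\setminus\Delta$ and $\mathit{NE}_2\setminus\Delta$ of that paper differ by countable sets, and $\mathit{NE}_1\setminus\Delta$ lies between $\LL$ and $N_m$. So $t^\delta$ is exact for all of them, and for the projection $\mathrm B^{\Ci}_\theta$. Up to a set of dimension zero, the combinatorial Hubbard tree $H_\theta$ is a finite union of sets $E(c)$, including all those with $c\in Q^2$. So $0<\HH^\delta(H_\theta)<\infty$, by part (1) and Proposition \ref{measure}.

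More generally, consider a polynomial with connected, locally connected Julia set and no Siegel disk, and let $m$ be a critical portrait for it. By \cite[Theorem 1.2]{Ze}, rays with the same itinerary land together. The converse holds with countably many exceptions; see also \cite[Theorem 9.4]{TBG}. So Theorem \ref{main} applies to the angle-pairs and biaccessible angles of the polynomial. For almost every $\theta$, the parameter ray of angle $\theta$ lands at a quadratic polynomial of this kind with portrait $\{\frac\theta2,\frac{\theta+1}2\}$ \cite{GS,Sm}. Thus part (4) holds for almost every point of the boundary of the Mandelbrot set with respect to harmonic measure.

\section{Measuring the leaves}\label{sec:leaves}

We begin with a covering estimate that is valid for every major.

\begin{lemma}\label{cover}
Let $\WW$ be closed under prefixes, with $\#\WW_n\lesssim\sigma^n$ for some $\sigma>1$. The leaves whose itineraries have all their prefixes in $\WW$ can be covered by $O(\sigma^n)$ sets of diameter at most $d^{-n}$.
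\end{lemma}

\begin{proof}
By Lemma \ref{arcs}, their ends lie in $O(\sigma^n)$ disjoint arcs of length at most $d^{-n}$. Join two arcs when a leaf joins them. Leaves do not cross, so this graph is planar. Hence only $O(\sigma^n)$ products of two arcs contain a leaf.
\end{proof}

From now until the end of Section \ref{sec:angles}, assume $\lambda>1$. By iii, the map $g_w$ multiplies $\HH^\delta$ on $\LL$ by $\lambda^{-|w|}$.

\begin{proposition}\label{measure}
On each maximal component $C$, the function $u(c)=\HH^\delta(E_C(c))$ is positive and bounded. Moreover,
\begin{equation}\label{decomp}
\LL=\LL'\cup\bigcup_{C\text{ maximal}}\ \bigcup_w g_wE_C(e_C),
\end{equation}
where $\LL'$ has dimension less than $\delta$. In particular $t^\delta$ is exact for $N_m$.
\end{proposition}

\begin{proof}
Boundedness follows from Lemma \ref{cover} and Proposition \ref{components}(3).

By Proposition \ref{components}(1), there is a measure on the infinite paths in $C$ from $c$ that gives mass $\lambda^{-|w|}f(\pi_wc)$ to those beginning with $w$. It has no atoms, so we may discard the exceptional words and regard it as a measure on $E_C(c)$. A small square of side $t\in(d^{-n-1},d^{-n}]$ centered at a leaf is a product of disjoint arcs. By Lemma \ref{twoarcs} it meets at most four sets $J_w^2$ with $|w|=n$, so its mass is $O(\lambda^{-n})=O(t^\delta)$. The mass distribution principle gives $u(c)>0$.

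If the path of a leaf visits $e_C$ infinitely often, the leaf lies in some $g_wE_C(e_C)$. Any other leaf is $g_w\ell$, where the path of $\ell$ from some chord avoids all base chords. By Lemma \ref{cover}, these leaves form a set of dimension at most $\log\rho/\log d<\delta$.
\end{proof}

Let $\mu_c$ be the restriction of $\HH^\delta$ to $E_C(c)$. By \eqref{pullback}, for every path $w$ in $C$ from $c$,
\begin{equation}\label{cylmass}
\mu_c(J_w^2)=\lambda^{-|w|}u(\pi_wc)\lesssim\lambda^{-|w|}.
\end{equation}

\begin{proposition}\label{criterion}
If no path joins two different maximal components, then $\sup_c\HH^\delta(E(c))<\infty$. Otherwise $\HH^\delta(E(c))=\infty$ for some $c\in Q^2$.
\end{proposition}

\begin{proof}
In the first case, split a path at its first and last visits to a base chord. Proposition \ref{components} gives $\|A^n\|\lesssim\lambda^n$, and Lemma \ref{cover} applies.

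In the second case, let $\omega$ be a path from $e=e_C$ to $e_{C'}$ with $C'\ne C$. As $w$ runs over the closed paths at $e$, the sets $g_{w\omega}E_{C'}(e_{C'})\subset E(e)$ are disjoint, because the time of leaving $C$ determines $|w|$. The path of $\mu_e$-almost every leaf visits $e$ infinitely often. By \eqref{cylmass} and the Borel--Cantelli lemma, $\sum_w\lambda^{-|w|}=\infty$. So $\HH^\delta(E(e))=\infty$.
\end{proof}

\begin{example}
Take the cubic major $\{\{\frac2{27},\frac{11}{27}\},\{\frac59,\frac89\}\}$, with $Q=\{\frac29,\frac23,0\}$. For $c_0=(0,\frac29)$, $c_1=(\frac29,\frac23)$ and $c_2=(\frac23,0)$, rule \eqref{rule} gives
\[
Ac_0=c_0+c_1,\qquad Ac_1=\bar c_1+c_1+c_2,\qquad Ac_2=\bar c_2+c_2 .
\]
So $\lambda=2$, and the maximal component $\{c_1,\bar c_1\}$ leads to the maximal component $\{c_2,\bar c_2\}$. The finiteness in Theorem \ref{main}(1) can therefore fail when $s=2$.
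\end{example}

The next proposition completes the proof of Theorem \ref{main}(1).

\begin{proposition}\label{unicritical}
If $m$ is unicritical, no path joins two different maximal components.
\end{proposition}

\begin{proof}
Suppose that $C$ leads to $C'\ne C$. For $x,y\in Q$ put $U(x,y)=\HH^\delta(Y_C\cap E(x,y))$, with $U(x,x)=0$. Since $E(x,z)\subset E(x,y)\cup E(y,z)$, this is a pseudometric with values in $[0,\infty]$. It is positive and finite on $C$ by \eqref{type}. No path leads from $C'$ to $C$ or to $\bar C$, so $U$ vanishes on all chords reachable from $C'$. Let $v$ be the critical value. By \eqref{rule} and \eqref{pullback},
\begin{equation}\label{Urule}
\lambda U(x,y)=U(\tau x,\tau y)\quad\text{or}\quad \lambda U(x,y)=U(\tau x,v)+U(v,\tau y).
\end{equation}
In either case $U(\tau x,\tau y)\le\lambda U(x,y)$.

Some chord of $C'$ has two outgoing edges. So $U(v,\tau^pv)=0$ for some $p\ge1$; take the least such $p$. Along a path from $C'$, the chord that follows a branching has $v$ as an end. If the next branching comes $j$ steps later, it produces a chord with ends $v$ and $\tau^jv$, so $j\ge p$. Since $C'$ is maximal, it follows that $\lambda^p\le2$.

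We have $U(x,\tau^px)=0$ for all $x\in Q$, so $U$ takes finitely many values. Let $\eta<\infty$ be its least positive value, and suppose $U(x,y)=\eta$. Apply \eqref{Urule} repeatedly. The distance is multiplied by $\lambda$ at each step until the second alternative occurs with both terms positive. This must happen at some step $j\le p$, because $U(\tau^px,\tau^py)=\eta$. At the first such step,
\[
2\eta\le U(\tau^jx,v)+U(v,\tau^jy)=\lambda^j\eta\le\lambda^p\eta\le2\eta .
\]
Hence $j=p$ and $U(x,v)=U(v,y)=\eta$. The same conclusion, applied to the pair $(x,v)$, gives $U(v,v)=\eta$, which is absurd.
\end{proof}

\section{Measuring the angles}\label{sec:angles}

Here we express a gauge for $B_m$ through the largest densities of a projected measure. For $c$ in a maximal component $C$, let $\nu_c$ be the projection of $\mu_c$ to the first coordinate. If $w$ is a path in $C$ from $c$, then by \eqref{pullback}
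\begin{equation}\label{scaling}
\nu_c(S)=\lambda^{-|w|}\nu_{\pi_wc}(\tau^{|w|}S)\qquad\text{for }S\subset J_w.
\end{equation}
For all other words $\nu_c(J_w)=0$. Let $B_C$ be the projection of $E_C(e_C)$, and put
\[
D_C(n)=\max\bigl\{\lambda^j\nu_{e_C}(I): I\text{ is $d$-adic of generation }j\le n\bigr\}.
\]
Clearly $0<D_C(n)\le D_C(n+1)\le\lambda D_C(n)$.

\subsection{Upper bounds for the density}
For a vertex $\alpha$ and a digit string $W$ of length $n$, let $\Lambda(\alpha,W)$ be the set of $L\in\{1,\dots,n\}$ such that $W$ ends with the first $L$ digits of $\alpha$. The points of $P_n\cap[W]$ are those whose image under $\tau^n$ is $\tau^L\alpha$ for some vertex $\alpha$ and some $L\in\Lambda(\alpha,W)$. If $L>L'$ both belong to $\Lambda(\alpha,W)$, then
\begin{equation}\label{return}
|\tau^{L-L'}\alpha-\alpha|\le d^{-L'} .
\end{equation}
The following lemma is proved in Appendix \ref{app:words}.

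\begin{lemma}\label{words}
For $q\ge1$, the points $\tau^L\alpha$ with $L\in\Lambda(\alpha,W)$ lie in $O(\log n+q^2)$ $d$-adic intervals of generation $q$.
\end{lemma}

\begin{proposition}\label{upper}
Let $c\in C$, and let $I$ be $d$-adic of generation $n$. Any $r$ pieces of $I$ have total $\nu_c$-mass $O(r^{1-\delta}\lambda^{-n})$. Moreover $D_C(n)\lesssim(\log n)^{1-\delta}$ for $n\ge2$, and $D_C$ is bounded if $m$ is non-recurrent.
\end{proposition}

\begin{proof}
Choose $q\ge0$ with $d^q\asymp r$. We have $P_{n+q}=P_n\cup\tau^{-n}P_q$ and $\#P_q\lesssim d^q$. So $P_{n+q}$ cuts the $r$ pieces into $O(r)$ arcs. By \eqref{cylmass}, each has mass $O(\lambda^{-n-q})=O(r^{-\delta}\lambda^{-n})$. This is the first claim. As $I$ has $O(n+1)$ pieces, it gives
\begin{equation}\label{crude}
\nu_c(I)\lesssim(n+1)\lambda^{-n}.
\end{equation}

The pieces of length at least $d^{-n-q}$ begin in distinct $d$-adic intervals of generation $n+q$. By Lemma \ref{words} there are $O(\log n+q^2)$ of them. Put $q_0=\lceil\sqrt{\log n}\,\rceil$. By the first claim, the pieces of length at least $d^{-n-q_0}$ have total mass $O((\log n)^{1-\delta}\lambda^{-n})$. For $q>q_0$, there are $O(q^2)$ pieces with length in $[d^{-n-q},d^{-n-q+1})$. By \eqref{scaling} and \eqref{crude}, each has mass $O(q\lambda^{-n-q})$. Their sum over all $q$ is $O(\lambda^{-n})$.

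If $m$ is non-recurrent, \eqref{return} forces $\tau^L\alpha=\tau^{L'}\alpha$ once $L'$ exceeds a constant. So the number of pieces is bounded.
\end{proof}

\subsection{A formula for the gauge}
For a constant $K$ and large $N$, put
\[
\varphi_C(d^{-N})=\lambda^{-N}D_C(\lceil K\log N\rceil).
\]
For large $N$ this sequence is nonincreasing, its consecutive terms are comparable, and it tends to $0$. Linear interpolation makes $\varphi_C$ a gauge.

\begin{lemma}\label{positive}
If $K$ is large enough, then $\HH^{\varphi_C}(B_C)>0$ for every maximal $C$.
\end{lemma}

\begin{proof}
Write $e=e_C$. For a leaf $(x,y)\in E_C(e)$, let $I_N$ be the $d$-adic interval of generation $N$ containing $x$. Put $t_0=N-\lceil K\log N\rceil$ and $t_1=N-\lceil\frac K2\log N\rceil$. Consider two events.

The first is that the path of the leaf avoids $e$ from time $t_0$ to time $t_1$. By Proposition \ref{components} and \eqref{cylmass}, its $\mu_e$-measure is $O((\rho/\lambda)^{t_1-t_0})$.

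The second is that $I_N$ is not contained in the cylinder of level $t_1$ containing $x$. Then $\overline{I_N}$ contains an end of a component of that cylinder. By Lemma \ref{arcs}, the paths in $C$ from $e$ account for $O(\lambda^{t_1})$ such ends. By \eqref{crude}, the event has measure $O(N\lambda^{t_1-N})$.

For large $K$ both bounds are summable in $N$. So for almost every leaf and all large $N$, there is a closed path $w$ at $e$ of length $t\in[t_0,t_1]$ with $I_N\subset J_w$. By \eqref{scaling},
\[
\nu_e(I_N)=\lambda^{-t}\nu_e(\tau^tI_N)\le\lambda^{-N}D_C(N-t)\le\varphi_C(d^{-N}).
\]
The mass distribution principle completes the proof.
\end{proof}

\begin{lemma}\label{cheap}
For all large $n$, the set $B_C$ has a cover by arcs $S_i$ with
\[
\sum_i|S_i|^\delta\lesssim 1/D_C(n).
\]
Each $|S_i|$ equals $d^{-j}$ for an integer $j\le\lambda^{3n}$, and $\max_i|S_i|\to0$ as $n\to\infty$.
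\end{lemma}

\begin{proof}
If $D_C$ is bounded, use the $O(\lambda^n)$ arcs of length $d^{-n}$ provided by Lemma \ref{arcs}. Suppose that $D_C$ is unbounded. Write $e=e_C=(a,b)$ and $\nu=\nu_e$. Choose $I$ of generation $j\le n$ with $\nu(I)=\lambda^{-j}D_C(n)$. Then $j\to\infty$ with $n$, and $\nu(I)\gtrsim\lambda^{-n}$. In this proof, a path means a path in $C$ from $e$.

\emph{Step 1: replacing $I$ by words.} Let $\GG$ be the set of paths $\gamma$ of length $2n$ with $J_\gamma\cap\arc ab\subset I$. By Lemma \ref{twoarcs}, at most two other paths of this length have cylinders meeting $I\cap\arc ab$. These carry mass $O(\lambda^{-2n})$. So for large $n$,
\begin{equation}\label{Gmass}
\sum_{\gamma\in\GG}\nu(J_\gamma)\ge\tfrac12\nu(I).
\end{equation}

\emph{Step 2: good words.} For a set $\mathcal X$ of words, put $\Sigma(\mathcal X)=\sum_{w\in\mathcal X}\lambda^{-|w|}$. Let $\WW$ be any finite set of paths closed under prefixes. Lemma \ref{arcs} gives
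\begin{equation}\label{ksum}
\sum_{w\in\WW}k(w)\lambda^{-|w|}\lesssim\Sigma(\WW).
\end{equation}
Splitting at the last visit to $e$ gives $\Sigma(\WW)\lesssim\Sigma(\{w\in\WW:\pi_we=e\})$. Call a path $w$ \emph{good} if $\pi_we=e$ and $k(w)\le k_0$. By \eqref{ksum}, the words with $k(w)>k_0$ contribute $O(\Sigma(\WW)/k_0)$. So we can fix $k_0$, independently of $\WW$ and $n$, such that
\begin{equation}\label{good}
\Sigma(\WW)\lesssim\Sigma(\{w\in\WW:w\text{ is good}\}).
\end{equation}

\emph{Step 3: trials.} By induction on length, call a good path $w$ a \emph{trial} if no proper prefix of length greater than $|w|-2n$ is a trial. A \emph{success} is a word $w\gamma$ with $w$ a trial and $\gamma\in\GG$. Put $N=2\lceil\lambda^{2n}\rceil$. Let $\WW$ be the set of paths of length at most $N$ that have no success as a prefix, and let $\TT$ be the set of trials in $\WW$.

Among the words $w\gamma$ with $w\in\TT$ and $\gamma\in\GG$, none is a prefix of another. Their cylinders are therefore disjoint. By \eqref{scaling} and \eqref{Gmass},
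\begin{equation}\label{trials}
\Sigma(\TT)\le 2u(e)/\nu(I).
\end{equation}
Each good word in $\WW$ is a member of $\TT$ followed by a path of length less than $2n$. By \eqref{good} and Proposition \ref{components}(3), $\Sigma(\WW)\lesssim n\Sigma(\TT)\lesssim n\lambda^n$. By \eqref{ksum}, there is then an integer $t\in[N/2,N]$ with
\begin{equation}\label{rest}
\lambda^{-t}\sum_{w\in\WW_t}k(w)\lesssim n\lambda^{-n}.
\end{equation}

\emph{Step 4: the cover.} Let $(x,y)\in E_C(e)$. Either $x\in J_w$ for some $w\in\WW_t$, or the itinerary of $x$ begins with a success $w\gamma$ with $w\in\TT$. In the second case $x\in g_w(I)$.

For $w\in\TT$, cover $g_w(I)$ by $k_0+1$ arcs of length $d^{-|w|-j}$. By \eqref{trials}, these contribute $O(\lambda^{-j}/\nu(I))=O(1/D_C(n))$ to the sum. For $w\in\WW_t$, cover $J_w$ by $k(w)$ arcs of length $d^{-t}$. By \eqref{rest}, these contribute $O(n\lambda^{-n})$, which is $O(1/D_C(n))$ by Proposition \ref{upper}.
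\end{proof}

\begin{theorem}\label{formula}
Fix $K$ as in Lemma \ref{positive}. For some maximal component $C_1$, the gauge $\varphi_{C_1}$ is exact for $B_m$.
\end{theorem}

\begin{proof}
Fix an integer $K'\ge\max(2,3K\log\lambda)$. The product of $D_C(n)$ over all maximal $C$ is bounded by a power of $\log n$. So for infinitely many $n$, replacing $n$ by $K'n$ at most doubles it. For these $n$ we have $D_C(K'n)\le2D_C(n)$ for every $C$. Choose $C_1$ so that, for infinitely many of these $n$, $D_{C_1}(n)\le D_C(n)$ for every $C$. Put $\varphi=\varphi_{C_1}$. For such $n$, the cover of $B_C$ from Lemma \ref{cheap} satisfies
\[
\sum_i\varphi(|S_i|)\le D_{C_1}(K'n)\sum_i|S_i|^\delta\lesssim\frac{D_{C_1}(K'n)}{D_C(n)}\le2 .
\]
Hence $\HH^\varphi(B_C)<\infty$ for every $C$. By \eqref{decomp}, $B_m$ is the union of the sets $g_w(B_C)$ and a set of dimension less than $\delta$. The former have finite measure by iii. The latter is null, since $\varphi(t)\lesssim t^\delta\log\frac1t$. Finally $\HH^\varphi(B_m)>0$ by Lemma \ref{positive}.
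\end{proof}

Theorem \ref{formula} and Proposition \ref{upper} give parts (2) and (3) of Theorem \ref{main}.

\section{Typical majors and extremal majors}\label{sec:typical}

It remains to produce intervals of large density. We first give a criterion, and then check it for two kinds of majors. We no longer assume $\lambda>1$.

\subsection{Fine intervals and clean visits}
\begin{definition}
A $d$-adic interval $I$ is \emph{$r$-fine} if all its pieces have length at most $2|I|/r$. An angle $x$ makes a \emph{clean visit} to an open arc $V$ at time $q$ if $\tau^qx\in V$ and the component $V'$ of $\tau^{-q}V$ containing $x$ misses $P_q$.
\end{definition}

If $[W]$ is $r$-fine, so is $[MW]$ for any digit string $M$. A clean visit of $x$ at time $q$ is also a clean visit of $\tau^ix$ at time $q-i$, for $i\le q$. In a clean visit, $V'$ lies in one cylinder $J_w$ of level $q$, and $g_w$ maps $V$ affinely onto $V'$. Since $\pi_w$ is monotone of degree one,
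\begin{equation}\label{clean}
\pi_wx=\tau^qx,\qquad \pi_wy\notin V\quad\text{whenever }|x-y|>d^{-q}.
\end{equation}

\begin{lemma}\label{dense}
Let $V$ be an open arc. Suppose that each critical value has a dense orbit, and makes arbitrarily late clean visits to $V$ that land in any prescribed subarc. Then $1<\lambda<d$, and $V$ contains an arc $V_0$ such that a leaf with one end in $V_0$ has both ends in $V_0$.
\end{lemma}

\begin{proof}
Let $\alpha$ be a vertex with itinerary $\mathbf w$. Its orbit returns to each $J_{\mathbf w|L}$. So there are $1\le L_1<L_2<L_3=L$ such that each $\mathbf w|L_i$ is a suffix of $w=\mathbf w|L$. The three points $g_{w|(L-L_i)}(\alpha)$ lie in $P_L\cap J_w$, and their images $\tau^{L_i}\alpha$ under $\tau^L$ are distinct. Thus $k(w)\ge3$. For any chord, some complementary arc of $J_w$ contains neither of its ends, and the cylinders in that arc do not give paths. Hence $\|A^L\|<d^L$ and $\lambda<d$.

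Choose a chord $(a,b)$ with $[a,b]\subset V$. For large $n$, the length of $\arc ab\cap\tau^{-n}J_w$ is bounded below. So $\arc ab$ meets at least a constant times $d^n$ of the cylinders $J_{w'w}$ with $|w'|=n$. Only $o(d^n)$ of them give paths from $(a,b)$. So one of them, say $J_\omega$, lies in $V$. Since $k(\omega)\ge k(w)\ge3$, it has a complementary arc $V_0\subset V$. This arc is a union of cylinders, so it has the stated property.

All chords $(x,y)$ with $x\in V_0$ and $y\notin V$ have the same image $c$ under $\pi_\omega$. This image is a chord, and it lies in $Q^2$ by Lemma \ref{finiterank}. By \eqref{clean}, a late clean visit of the first end of $c$ landing in $V_0$ gives a path $w'\omega$ from $c$ to $c$. A late clean visit of the second end gives a path $w''\omega$ from $c$ to $\bar c$. The two cylinders lie close to different ends of $c$, so neither word is a prefix of the other. Both words are also paths from $\bar c$ to $\{c,\bar c\}$. Their concatenations are therefore distinct paths from $c$, and $\lambda>1$.
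\end{proof}

\begin{lemma}\label{lower}
In the setting of Lemma \ref{dense}, let $I\subset V_0$ be $r$-fine, of sufficiently large generation $n$. Suppose that each critical value makes clean visits to $V$, at times between $n$ and $T$, landing in the first third of $I$ and in the last third of $I$. Then $D_C(n+T)\gtrsim r^{1-\delta}$ for every maximal $C$.
\end{lemma}

\begin{proof}
We may assume that $r$ is large. Fix $\varepsilon>0$ such that the set $Y'$ of leaves of $Y_C$ with ends at least $\varepsilon$ apart has positive $\HH^\delta$-measure. Let $q$ be the largest integer with $\varepsilon d^{-q}>2/r$.

Let $Y''$ be the set of leaves $(x,y)=g_w\ell$ with $\ell\in Y'$, $|w|=n+q$, and $x$ in the open middle third of $I$. Each $\ell\in Y'$ gives at least $d^q/3-1$ of them. So
\[
\HH^\delta(Y'')\gtrsim d^q\lambda^{-n-q}\asymp r^{1-\delta}\lambda^{-n}.
\]
If $(x,y)\in Y''$, then $|\tau^nx-\tau^ny|>2/r$, so $x$ and $y$ do not lie in the same piece of $I$. They lie in the same cylinder, so $y\notin I$ by iv. But $y\in V$. Thus $y$ comes either before $I$ or after $I$ in the arc $V$. One of these cases accounts for at least half of the measure of $Y''$.

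Suppose that it is the first, and write $e_C=(a,b)$. The angle $a$ is a fixed iterate of a critical value, and $n$ is large. By \eqref{clean}, there is a word $w$ with $|w|\le T$ such that $g_w$ is affine on $V$, $\pi_wa$ lies in the first third of $I$, and $\pi_wb\notin V$. For the leaves in question, the points $y,\pi_wa,x,\pi_wb$ are in counterclockwise order. So these leaves belong to $E(\pi_we_C)$. By \eqref{pullback} and \eqref{type}, $g_w$ maps them into $E_C(e_C)$. Hence
\[
\nu_{e_C}(g_wI)\gtrsim r^{1-\delta}\lambda^{-n-|w|},
\]
and $g_wI$ is $d$-adic of generation $n+|w|$.

In the second case, arrange instead that $\pi_wb$ lies in the last third of $I$ and $\pi_wa\notin V$. Then $\pi_wa,x,\pi_wb,y$ are in counterclockwise order, and we conclude in the same way.
\end{proof}

\subsection{Almost every major}
For almost every major, all critical values $v,v'$ (equal or not) satisfy
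\begin{align}
|\tau^jv-v'|&\gtrsim j^{-2}\qquad(j\ge1),\label{T1}\\
\#\{0\le q<N:\tau^qv\in S\}&=N|S|+O(N^{2/3})\qquad\text{uniformly over arcs }S.\label{T2}
\end{align}
The first follows from the Borel--Cantelli lemma, and the second from Proposition \ref{discrepancy}. By Theorem \ref{formula}, the next proposition proves Theorem \ref{main}(4).

\begin{proposition}
If \eqref{T1} and \eqref{T2} hold, then $1<\lambda<d$ and $D_C(n)\asymp(\log^*n)^{1-\delta}$ for every maximal $C$ and all large $n$.
\end{proposition}

\begin{proof}
\emph{Clean visits.} Choose $t_0$ with $s\sum_{t\ge t_0}d^{-t}\le\frac12$, and an open arc $V$ disjoint from $Q_{t_0}$. Let $S\subset V$ be an arc of small length $\varepsilon$, and put $N=\lfloor\varepsilon^{-4}\rfloor$.

Suppose that $\tau^qv\in S$ with $q<N$, and that this visit to $V$ is not clean. Then for some $0\le t<q$, the point $\tau^{q-t}v$ lies in the same component of $\tau^{-t}V$ as a critical value $v'$. Since $\tau^tv'\in V$, we have $t\ge t_0$. By \eqref{T1}, $t\lesssim\log N$. For given $t$ and $v'$, the point $\tau^{q-t}v$ lies in a specified arc of length $d^{-t}\varepsilon$. By \eqref{T2}, the number of clean visits landing in $S$ before time $N$ is therefore at least
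\[
\tfrac12N\varepsilon-O(N^{2/3}\log N)\ge\tfrac14\varepsilon^{-3}.
\]
In particular one occurs at a time between $\varepsilon^{-1}$ and $\varepsilon^{-4}$. Lemma \ref{dense} applies, and $1<\lambda<d$.

\emph{Upper bound.} If $L>L'$ belong to $\Lambda(\alpha,W)$, then \eqref{return} and \eqref{T1} give $L'\le2\log_dL+O(1)$. So an interval of generation $n\ge2$ has $O(\log^*n)$ pieces. Apply Proposition \ref{upper}.

\emph{Lower bound.} Fix a vertex $\alpha$ and a large integer $r$. Let $W_0$ be any digit string of length $r$. Given $W_{i-1}$, divide $[W_{i-1}]$ into $r$ equal parts. By \eqref{T2}, $\tau^q\alpha$ lies in the $i$th part for some $1\le q\le(rd^{|W_{i-1}|})^4$. Let $W_i$ consist of the first $q$ digits of $\alpha$, followed by $W_{i-1}$. Then $\alpha$ lies in the $i$th part of $[W_i]$. By induction, $P_{|W_i|}$ meets each of the first $i$ parts of $[W_i]$. Thus $[W_r]$ is $r$-fine. Each step raises $\log^*|W_i|$ by $O(1)$, so $\log^*|W_r|\lesssim r$.

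Fix $M$ with $[M]\subset V_0$. Apply Lemma \ref{lower} to $I=[MW_r]$, with $n=|MW_r|$ and $T=(3d^n)^4$. We obtain $n_r=n+T$ with $\log^*n_r\lesssim r$ and $D_C(n_r)\gtrsim r^{1-\delta}$. This holds for every large $r$, and $D_C$ is nondecreasing, so the lower bound follows.
\end{proof}

\subsection{An extremal major}
By Theorem \ref{formula} and Proposition \ref{upper}, the next proposition proves Theorem \ref{main}(5).

\begin{proposition}
In every degree there is an angle $v$ such that the major $\{\tau^{-1}(v)\}$ has $1<\lambda<d$ and $D_C(n)\gtrsim(\log n)^{1-\delta}$ for every maximal $C$.
\end{proposition}

\begin{proof}
We write the digits of $v$ in stages, starting from any long string whose first digit is $1$. Let $V=\arc0{1/d}$.

Suppose that at the start of stage $i$ we have written a string $W_0$ of length $n_i$. Choose $r=d^\kappa$ with $\log n_i\le r<d\log n_i$, and list the digit strings of length $\kappa$ as $Z_1,\dots,Z_r$. Put
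\[
W_j=W_{j-1}Z_jW_{j-1}\qquad(1\le j\le r),
\]
and extend the digits of $v$ to $W_r$. Then $v$ begins with $W_{j-1}Z_j$, while $W_r$ ends with $W_{j-1}$. So $[W_rZ_j]$ contains an iterated preimage of $v$ that belongs to $P_{|W_r|}$. This holds for every $j$, so $[W_r]$ is $r$-fine.

Next run through the pairs $(M,F)$, where $M$ is a string of length $\kappa$ beginning with $0$, and $F$ consists of two digits $0$ or of two digits $d-1$. For each pair append $0^LMW_rF$, where $L$ is the number of digits written so far. This ends the stage. There are at most $r$ pairs, and each multiplies the length by at most $4$. Hence $n_{i+1}\le 2\cdot8^rn_i$, and $\log n_{i+1}\lesssim\log n_i$.

At time $q=2L$ the orbit of $v$ lands in $[MW_rF]$, which lies in the first or last third of $[MW_r]$ according to $F$. This visit to $V$ is clean. Otherwise, writing $v_1v_2\dots$ for the digits of $v$, the string $v_{j+1}\dots v_{q+1}$ would be a prefix of $v$ for some $1\le j\le q$. If $j\ge L$, this gives $v_1=0$. If $j<L$, then $v_1\dots v_{q+1}$ has period $j$ and ends with more than $j$ zeros, so again $v_1=0$. But $v_1=1$.

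Every digit string occurs in $v$, and $\kappa\to\infty$ with $i$. So Lemma \ref{dense} applies. For large $i$, one of the intervals $[M]$ lies in $V_0$. Lemma \ref{lower}, applied to $[MW_r]$, gives $D_C(2n_{i+1})\gtrsim(\log n_i)^{1-\delta}$. For $2n_{i+1}\le n\le2n_{i+2}$ we have $\log n\lesssim\log n_i$, and the proposition follows.
\end{proof}

\appendix
\section{Results quoted from the literature}

The first is the Krein--Rutman theorem, in the form proved in \cite{Nu}.

\begin{proposition}\label{KR}
Let $A$ be a bounded positive operator on $\ell^1$ whose spectral radius $\lambda$ exceeds its essential spectral radius. There are nonzero, nonnegative $\xi\in\ell^1$ and $f\in\ell^\infty$ with $A\xi=\lambda\xi$ and $A^*f=\lambda f$.
\end{proposition}

The second is a case of Philipp's theorem on lacunary sequences \cite{Ph}.

\begin{proposition}\label{discrepancy}
For almost every $v\in\Ci$, uniformly over arcs $S$,
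\[
\#\{0\le q<N:d^qv\in S\}=N|S|+O\bigl(\sqrt{N\log\log N}\bigr)\qquad(N\to\infty).
\]
\end{proposition}

The third is due to Fine and Wilf \cite{FW}.

\begin{proposition}\label{finewilf}
A string of length at least $p+p'$ with periods $p$ and $p'$ also has period $\gcd(p,p')$.
\end{proposition}

\section{Proof of Lemma \ref{words}}\label{app:words}

List $\Lambda(\alpha,W)$ as $L_1>L_2>\dots$, and let $R_i$ be the string of the first $L_i$ digits of $\alpha$. Then $R_{i+1}$ is the longest proper prefix of $R_i$ that is also a suffix. So $p_i=L_i-L_{i+1}$ is the least period of $R_i$, and $p_{i+1}\le p_i$.

Suppose $p_{i+1}<p_i$. If $L_{i+1}\ge2p_i$, Proposition \ref{finewilf} shows that $R_{i+1}$ has a period that properly divides $p_i$. This would be a period of $R_i$ too, which is impossible. So $L_{i+1}<2p_i$, that is, $L_{i+1}<\frac23L_i$. Consequently the sequence $(p_i)$ takes $O(1+\log n)$ values.

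Consider a maximal run with a constant value $p$. It consists of lengths $L_i-tp$ with $t\ge0$. For all $t$ with $tp\ge q$, the $q$ digits of $\alpha$ after position $L_i-tp$ are the same, because they lie within the $p$-periodic string $R_i$. So the run contributes at most $1+\lceil q/p\rceil$ intervals of generation $q$. At most $q$ runs have $p<q$, and each of the others contributes at most two intervals. The total is $O(\log n+q^2)$. \qed

\end{document}
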